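\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\p}{\mathbf{p}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Trec}{T_{\mathrm{rec}}}

\begin{document}

\title{Subrecoil cooling of a whole sodium cloud in periodically ramped gray molasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a gray molasses on the sodium $\mathrm{D_1}$ line can cool an entire free cloud below the recoil temperature $\Trec$ in three dimensions. The scheme uses unbalanced beams and a periodically repeated intensity ramp. In the weak-probe rate equations, with every photon recoil retained, we prove that at large detuning $\Delta$ all atoms relax to a distribution whose kinetic temperature, tails included, is of order $(\Gamma/\Delta)^{2/3}\Trec$, where $\Gamma$ is the linewidth. In the same model, no sequence of intensities and Raman detunings common to all beam pairs has a better exponent, and a constant intensity cannot cool below a fixed fraction of $\Trec$. The prefactors are not evaluated. A separate, approximate calculation suggests 1--2 $\mu$K for $\Delta$ between $12\Gamma$ and $50\Gamma$, against the 8.9 $\mu$K measured in conventional sodium gray molasses.
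\end{abstract}

\maketitle

\section{Introduction}
The recoil of scattered photons limits most laser cooling methods to several times $\Trec=\hbar^2k^2/mk_{\mathrm B}$, where $k$ is the optical wave number and $m$ the atomic mass. For sodium, $\Trec=2.4\;\mu$K. Free atoms get below this scale if the slowest ones stop scattering, as in velocity-selective coherent population trapping \cite{Aspect88,Lawall95} and in Raman cooling \cite{Kasevich92}. A dark state gives a scattering rate proportional to $p^2$ at small momentum $p$. In three dimensions $1/p^2$ is integrable, so this suppression produces a narrow peak but does not gather the whole cloud into it \cite{Bardou02}.

Gray molasses (GM) combines dark states with a friction force \cite{Weidemuller94,Grier13}. Colzi \textit{et al.} \cite{Colzi16} applied it to sodium on the $F=2\to F'=2$ component of the $\mathrm{D_1}$ line. With an intensity ramp at $\Delta=12\Gamma$ they cooled 70\% of the atoms to $8.9(4)\;\mu\mathrm{K}=3.7\,\Trec$, at a phase-space density (PSD) of $1.1\times10^{-4}$. We know of no colder free-space GM result for sodium. Raman cooling of this atom has reached $4.3\;\mu$K in three dimensions in free space \cite{Davidson94} and $1.0\;\mu$K in a trap \cite{Lee96}. In tight traps, sideband cooling reaches the motional ground state \cite{Yu18} and GM is predicted to approach it \cite{Phatak24}. For free molecules, simulations with classical motion indicate that GM might pass the recoil limit, where a quantum treatment of the motion becomes necessary \cite{Caldwell19}.

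The scheme studied here builds on three known ideas. The first is the Fano profile seen by a weak probe \cite{Lounis92}, which underlies cooling by electromagnetically induced transparency in traps \cite{Morigi00} and in one-dimensional free space \cite{He17}. The second is velocity selection by time-dependent intensities \cite{Korsunsky96}. The closest proposal is that of Ivanov \textit{et al.} \cite{Ivanov11}, in which the light shift of unbalanced pulses sweeps one wing of a velocity distribution and spares its center. That analysis is one dimensional and neglects spontaneous emission during the pulses, which is the process that sets the temperature here. The third is the description of subrecoil cooling as a random walk with momentum-dependent waiting times \cite{Bardou02}.

In this article we determine how the lowest temperature of such a GM scales with $Q=\Delta/\Gamma$. Temperature always means the mean kinetic energy of \emph{all} atoms, $T=\langle p^2\rangle/3mk_{\mathrm B}$. For large $Q$ we prove
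\begin{equation}
c\,Q^{-2/3}\le T_{\min}/\Trec\le C\,Q^{-2/3}.
\label{main}
\end{equation}
Here and below, $c$ and $C$ are positive numerical constants, independent of the laser parameters, whose values may change from line to line. Section~\ref{scheme} describes the beams and the model. Section~\ref{char} contains the proofs and estimates for sodium, and Sec.~\ref{conc} concludes.

\section{\label{scheme}Level scheme and beams}
We set $\hbar=k=m=1$. The unit of frequency is then $2\pi\times50$~kHz, $\Gamma\simeq196$, and $T=\Trec\langle p^2\rangle/3$. We work in the freely falling frame, which the laser frequencies can follow with linear chirps.

Consider the sublevels $|F,m_F\rangle$
\[
|a\rangle=|2,2\rangle,\quad |b\rangle=|2,1\rangle,\quad |g\rangle=|1,1\rangle,\quad |e\rangle=|2',2\rangle .
\]
The excited state $e$ decays to $a$, $b$ and $g$ with probabilities $1/3$, $1/6$ and $1/2$. This closed set is also used in Ref.~\cite{MSCPT}. Three running waves are applied at a time:
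\begin{itemize}
\item a $\sigma^+$ coupling beam along $s\hat{\mathbf z}$, $s=\pm1$, driving $b\to e$ with Rabi frequency $\Omega$ and detuning $\Delta\ge\Gamma$;
\item a $\pi$-polarized probe with wave vector $\mathbf k_j\in\{\pm\hat{\mathbf x},\pm\hat{\mathbf y}\}$, driving $a\to e$ with Rabi frequency $\theta\Omega$, $\theta\ll1$;
\item a weak resonant $\sigma^+$ repumper along $-s\hat{\mathbf z}$, driving $g\to e$.
\end{itemize}
The eight choices of $(\mathbf k_j,s)$, labeled by $j$, are used in turn, each with the same intensity sequence. The $\sigma^+$ beams pump the atoms into $a$, on which they have no $\mathrm{D_1}$ transition. All three transitions end on $m_{F'}=2$, so the level $F'=1$ does not enter at lowest order in $\theta$.

Let $\K_j=\mathbf k_j-s\hat{\mathbf z}$. The state $|a,\p\rangle$ is coupled to $|e,\p+\mathbf k_j\rangle$ and $|b,\p+\K_j\rangle$. The Raman detuning is $\delta=\delta_0+v_j$, where $v_j=-\K_j\cdot\p$ and $\delta_0$ is the value for an atom at rest, recoil shift included. To first order in $\theta$ the amplitudes obey
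\begin{align*}
i\dot\psi_e&=-(\Delta+i\Gamma/2)\psi_e+(\Omega/2)(\theta+\psi_b),\\
i\dot\psi_b&=-\delta\,\psi_b+(\Omega/2)\psi_e .
\end{align*}
Their stationary solution gives the scattering rate $\Gamma|\psi_e|^2=\theta^2F_U(\delta)$, where
\begin{equation}
F_U(\delta)=\frac{(U/Q)\,\delta^2}{(\delta-U)^2+U^2/4Q^2},\qquad
U=\frac{\Omega^2\Delta}{4\Delta^2+\Gamma^2}.
\label{fano}
\end{equation}
The dark resonance stays at $\delta=0$ for every intensity. The bright resonance, of width $U/Q$, sits at the light shift $U$. A ramp therefore moves the bright resonance through the fast atoms while atoms at rest remain dark.

Our model consists of the following approximations. The atoms are independent. Each beam drives only $\mathrm{D_1}$ transitions from its own ground hyperfine level. One-photon Doppler and recoil shifts are neglected against $\Delta$. The ramps are slow enough for Eq.~(\ref{fano}) to hold at each instant and for the pumping back to $a$ to count as immediate. The probe is kept to lowest order, so its rate can be averaged over the sequence.

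A sequence is then described by a finite measure $dw(U,\delta_0)\propto\theta^2dt$ with compact support in $U>0$. In a suitable time unit, pair $j$ excites the atom at the rate $S(v_j)$, and the total rate is $R$:
\begin{equation}
S(v)=\int F_U(\delta_0+v)\,dw,\qquad R(\p)=\sum_{j=1}^8S(v_j).
\label{rates}
\end{equation}
The rate $R$ is bounded, and it is positive for $\p\ne0$. We exclude the single point $\p=0$ throughout. The $\K_j$ form four opposite pairs, and
\begin{equation}
4p^2\le\sum_jv_j^2\le8p^2,\qquad \frac p{\sqrt2}\le\max_jv_j\le\sqrt2\,p .
\label{geom}
\end{equation}

\section{\label{char}Cooling sequences and their characterization}
We call an excitation followed by the return to $a$ an \emph{event}. An event contains $M$ intermediate decays to $b$ or $g$ with probability $\frac13(\frac23)^M$. It changes the momentum by
\begin{equation}
\bm\xi=\mathbf k_j+\bm\eta_0+\sum_{i=1}^M(\bm\eta_i+\epsilon_i s\hat{\mathbf z}).
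\label{kick}
\end{equation}
Here $\epsilon_i=+1$ with probability $1/4$ (decay to $b$), and $\epsilon_i=-1$ otherwise. The emission recoils $\bm\eta_i$ are independent unit vectors. Relative to the uniform distribution $\sigma$ on the unit sphere, $\bm\eta_0$ has density $\frac32\sin^2\vartheta$ and the others have density $\frac34(1+\cos^2\vartheta)$. Using $\mathbb E M=2$ and $\mathbb E[M(M-1)]=8$, we find for each $j$
\begin{equation}
\mathbb E\,\bm\xi=\K_j,\qquad \mathbb E\,\xi^2=1+3+4=8,\qquad \mathbb E\,\xi^4\le C .
\label{moments}
\end{equation}
The three terms come from the probe, the emissions and the vertical absorptions.

Equations (\ref{rates}) and (\ref{kick}) define a jump process, which we treat without a diffusion approximation. A distribution $f$ is stationary exactly when the flux $\nu=Rf$ is unchanged by one event. Let $B_\ell$ be the ball $p\le\ell$. We first show that recoil smooths $\nu$, whatever the sequence.

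\medskip\noindent\textbf{Lemma 1.} \textit{For each $\ell$ there is $c_\ell>0$, independent of the sequence, such that one event leads from any point of $B_\ell$ to a density at least $c_\ell$ on $B_\ell$. Every finite invariant $\nu$ has a density on $B_1$, whose infimum $\nu_-$ and supremum $\nu_+$ satisfy}
\begin{equation}
c_7\,\nu(B_7)\le\nu_-\le\nu_+\le3\,\nu(B_7).
\label{harnack}
\end{equation}

\noindent\textit{Proof.} Fix an even $M>2\ell+2$ and keep only the events with this $M$ and $\sum_i\epsilon_i=0$. They have a fixed positive probability. The distribution of $\sum_{i\ge1}\bm\eta_i$ is at least $(3/4)^M\sigma^{*M}$, where $*$ denotes convolution. For $M\ge4$, $\sigma^{*M}$ has a continuous density that is positive for $p<M$. The displacement that this sum must supply is at most $2\ell+2$. This proves the first claim and the left inequality in Eq.~(\ref{harnack}).

Let $\mu$ be the flux of momenta just before an emission, counting all emissions. One third of these end an event, so $\nu\le\frac12\mu*\sigma$ and $\mu(B_6)\le3\nu(B_7)$. The emission pattern summed over the three channels is isotropic. Each emission is followed by one absorption along $\pm\hat{\mathbf x}$, $\pm\hat{\mathbf y}$ or $\pm\hat{\mathbf z}$. If $\chi$ is the sum of unit masses at these six points, invariance gives $\mu\le\mu*\sigma*\chi$. Iterating,
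\[
\nu\le\tfrac12\,\mu*\sigma^{*3}*\chi*\chi .
\]
The density of $\sigma^{*2}$ is $1/(8\pi p)$ on $B_2$, so that of $\sigma^{*3}$ is at most $1/8\pi$ by Newton's shell theorem. The kernel $\sigma^{*3}*\chi*\chi$ is thus bounded by $36/8\pi$ and supported in $B_5$. Hence $\nu_+\le(9/4\pi)\mu(B_6)\le3\nu(B_7)$. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} \textit{Suppose that $R\ge Gp^\alpha$ on $B_1$, with $\alpha=0$ or $2$. Let $f$ be stationary, with $r^2\equiv2\langle p^2\rangle\le1$. Then, for the shell $\mathcal A=\{\frac12\le p\le1\}$,}
\begin{equation}
r^{5-\alpha}\ge c\,G\int_{\mathcal A}\frac{d^3p}{R}.
\label{lower}
\end{equation}

\noindent\textit{Proof.} By Markov's inequality,
\[
\tfrac12\le\int_{B_r}\frac{\nu}{R}\,d^3p\le\frac{4\pi\nu_+r^{3-\alpha}}G .
\]
Also $r^2/2\ge(\nu_-/4)\int_{\mathcal A}d^3p/R$. Combine the two using $\nu_-\ge c\nu_+$. \hfill$\square$

\medskip
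For an arbitrary sequence, define
\begin{equation}
G=\int\frac{U(1+\delta_0^2)}{Q\,L}\,dw,\quad L=1+(\delta_0-U)^2+\frac{U^2}{Q^2}.
\label{Gdef}
\end{equation}
On $B_1$ we have $|v_j|\le\sqrt2$, so the denominator in Eq.~(\ref{fano}) is at most $4L$. Moreover,
\begin{equation}
\sum_j(\delta_0+v_j)^2\ge4p^2+8\delta_0^2\ge4p^2(1+\delta_0^2).
\label{numer}
\end{equation}
Thus $R\ge Gp^2$ on $B_1$, and Lemma 2 always applies with $\alpha=2$.

\subsection{Constant Intensity}
We first show that the dark state alone is not enough, however large the detuning.

\medskip\noindent\textbf{Theorem 1.} \textit{For $\delta_0=0$ and any single value of $U$, every stationary state has $T\ge c\,\Trec$.}

\medskip\noindent\textit{Proof.} Here $G\ge U/[2Q(1+U)^2]$ if $w$ has unit mass. Wherever $|v_j-U|\ge(1+U)/100$ for all $j$, Eq.~(\ref{fano}) gives $R\le CG$ on $B_1$. This condition can fail in $B_1$ only if $U<1.44$, and then only in eight slabs of thickness below $0.035$. These occupy a volume below 1 in $B_1$, whereas $\mathcal A$ has volume $7\pi/6$. So the right side of Eq.~(\ref{lower}) is at least $c$, and either $r>1$ or $r^3\ge c$. \hfill$\square$

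\subsection{\label{ramp}Intensity Ramp}
We now keep $\delta_0=0$ and ramp the light shift between a small value $u_0$ and $Q$, with weight
\begin{equation}
w(U)=\min(U,1/U),\qquad u_0\le U\le Q .
\label{weight}
\end{equation}
This is an exponential ramp of the coupling intensity, with $\theta$ constant for $U>1$ and $\theta\propto U$ for $U<1$. The peak Rabi frequency is about $\Delta/7$ for every $Q$.

\medskip\noindent\textbf{Theorem 2.} \textit{Take the ramp (\ref{weight}) with $u_0=Q^{-1/3}$. For all sufficiently large $Q$ there is a unique stationary distribution, every initial distribution converges to it in total variation, and its temperature satisfies}
\[
T\le C\,Q^{-2/3}\,\Trec .
\]

\noindent\textit{Proof.} We take $Q\ge300$ and proceed in four steps.

\textit{Step 1: the rates.} We claim that
\begin{align}
S(v)&\le8v^2/Q && (v\le u_0/2),\label{s1}\\
S(v)&\le30v^2 && (\text{all }v),\label{s2}\\
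S(v)&\ge\min(v^3,v)/5 && (2u_0\le v\le Q),\label{s3}\\
S(v)&\ge1/2 && (v\ge Q),\label{s4}\\
S(-v)&\le\min[S(v),v/Q] && (v\ge0).\label{s5}
\end{align}
If $|v-U|\ge U/2$, then $F_U(v)\le4v^2/(QU)$. Since $\int w\,dU/U\le2$, these values of $U$ contribute at most $8v^2/Q$. This proves Eq.~(\ref{s1}). The remaining values lie in $[v/2,2v]$. As $w\le1$, they contribute at most
\[
v^2\int_{-\infty}^\infty\frac{(2v/Q)\,dU}{(v-U)^2+v^2/16Q^2}=8\pi v^2,
\]
which gives Eq.~(\ref{s2}).

For Eq.~(\ref{s3}), keep only $v-v/Q\le U\le v$. On this interval $w(U)\ge w(v)/2$ and $F_U(v)\ge2Qv/5$.

For the last two bounds put $D_\pm=(v\pm U)^2+U^2/4Q^2$, so that
\[
S(\pm v)=\frac{v^2}Q\int\frac{wU}{D_\mp}\,dU .
\]
We have $wU\le1$, with equality on $[1,Q]$. Equation (\ref{s4}) follows because $D_-\le v^2$ for $U\le v$. Equation (\ref{s5}) follows from $D_+\ge D_-$ and $\int_0^\infty dU/D_+\le1/v$.

\textit{Step 2: friction.} By Eq.~(\ref{moments}), one event changes $p^2$ on average by $8-2d(\p)$, where
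\begin{equation}
d(\p)=\frac1R\sum_jv_jS(v_j)\ge0 .
\label{drift}
\end{equation}
We show that $d\ge21$ outside a ball whose radius does not depend on $Q$. The quantity $R(d-21)$ is the sum of $H(|v_j|)$ over the four opposite pairs, with
\[
H(v)=(v-21)S(v)-(v+21)S(-v).
\]
For $0\le v\le42$, Eqs.~(\ref{s2}) and (\ref{s5}) give $H\ge-42S(v)\ge-C$. For $42\le v\le Q$, Eqs.~(\ref{s3}) and (\ref{s5}) give
\[
H\ge\frac{v^2}{10}-\frac{3v^2}{2Q}\ge\frac{v^2}{20}.
\]
For $v\ge Q$ we have $U\le v$, and therefore
\begin{align*}
(v-21)D_+-(v+21)D_-&=4v^2U-21(D_++D_-)\\
&\ge4v^2(U-22).
\end{align*}
In this range $v^4/(D_+D_-)$ is at least $1/5$ for all $U$, and at most 4 for $U\le22$. Hence
\[
H\ge\frac4Q\left[\frac{(Q-22)^2}{10}-968\right]\ge\frac Q4 .
\]
So $H\ge-C$ everywhere, and $H\ge\min(v^2/20,Q/4)$ for $v\ge42$. One pair has $|v_j|\ge p/\sqrt2$. Its term outweighs the other three once $p$ and $Q$ exceed fixed constants, and then $d\ge21$.

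\textit{Step 3: the stationary state.} Let $Y=2\p\cdot\bm\xi+\xi^2$ be the change of $p^2$ in one event. From $Y^2\le8p^2\xi^2+2\xi^4$ we get $\mathbb EY^2\le64p^2+C$. Consequently
\begin{equation}
\mathbb E|\p+\bm\xi|^4-p^4\le(80-4d)p^2+C\le-4p^2+C ,
\label{foster}
\end{equation}
where the last constant absorbs the ball in which $d<21$.

We use the Foster--Lyapunov criterion \cite{Meyn09}. It states that a chain with a drift bound such as Eq.~(\ref{foster}), and with the lower bound of Lemma 1 on bounded sets, is positive Harris recurrent. Its unique invariant probability $\nu$ gives the right side of Eq.~(\ref{foster}) a nonnegative mean. Thus $\int p^2d\nu\le C$, and a ball of fixed radius carries half of $\nu$. With Lemma 1 we obtain, uniformly in $Q$,
\begin{equation}
\int p^2\,d\nu\le C,\qquad c\le\nu_-\le\nu_+\le3 .
\label{nubounds}
\end{equation}

Equations (\ref{geom}), (\ref{s3}) and (\ref{s4}) give
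\begin{equation}
R\ge c\min(p^3,1)\qquad\text{for }p\ge2\sqrt2\,u_0 .
\label{outer}
\end{equation}
Together with $R\ge Gp^2$ on $B_1$, this shows that the mean waiting time $Z=\int d\nu/R$ is finite. The unique stationary distribution is therefore $f=\nu/(ZR)$.

Choose $R_*>\sup R$. The jump process is a discrete chain run at Poisson times of rate $R_*$, in which an event occurs with probability $R/R_*$ per step. This chain is aperiodic and Harris recurrent with invariant probability $f$. Such a chain converges in total variation from every initial distribution \cite{Meyn09}, and so does the jump process.

\textit{Step 4: the temperature.} For $p\le u_0/(2\sqrt2)$, Eqs.~(\ref{geom}) and (\ref{s1}) give $R\le64p^2/Q$. Hence
\[
Z\ge4\pi\nu_-\,\frac{u_0}{2\sqrt2}\,\frac Q{64}\ge c\,Qu_0 .
\]
Atoms with $p\le2\sqrt2\,u_0$ contribute at most $8u_0^2$ to $\langle p^2\rangle$. For the others, Eq.~(\ref{outer}) gives $p^2/R\le C(p^{-1}+p^2)$, whose integral against $\nu$ is at most $C$ by Eq.~(\ref{nubounds}). Altogether,
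\begin{equation}
\langle p^2\rangle\le8u_0^2+\frac C{Qu_0}.
\label{tradeoff}
\end{equation}
Setting $u_0=Q^{-1/3}$ completes the proof. \hfill$\square$

\medskip
The first term of Eq.~(\ref{tradeoff}) is the energy of the atoms inside the window that the bright resonance never enters. The second is that of the atoms which have leaked out and are being recycled. For a bounded initial density with compact support, the temperature itself also converges. Indeed, by Lemma 1 such a density is at most a multiple of $f$, and the evolution preserves this bound.

The proof also tolerates a constant background $\lambda\le1$ added to $S$. This lowers $H$ by $42\lambda$ and leaves $Z\ge cu_0^3/(u_0^2/Q+\lambda)$. It therefore only adds $C\lambda/u_0^3$ to Eq.~(\ref{tradeoff}).

\subsection{Arbitrary Sequences}
One might hope to do better with another ramp, or by scanning $\delta_0$ as in Raman cooling. Neither improves the exponent.

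\medskip\noindent\textbf{Theorem 3.} \textit{For any sequence $dw(U,\delta_0)$, every stationary state has $T\ge cQ^{-2/3}\Trec$. If the sequence avoids the dark resonance, in the sense that $|\delta_0|\ge1$ throughout, then $T\ge cQ^{-2/5}\Trec$.}

\medskip\noindent\textit{Proof.} We claim that
\begin{equation}
\int_{-\sqrt2}^{\sqrt2}F_U(\delta_0+v)\,dv\le C\,\frac{U(1+\delta_0^2)}L .
\label{sumrule}
\end{equation}
Suppose first that $L\ge18$. Since $(v+\delta_0-U)^2\ge(\delta_0-U)^2/2-2$, the denominator of $F_U$ is at least $(L-9)/4\ge L/8$. Also $(\delta_0+v)^2\le4(1+\delta_0^2)$, and the claim follows.

If $L<18$, use $\delta^2\le2(\delta-U)^2+2U^2$ in the numerator. The integral is then at most $4\sqrt2\,U/Q+4\pi U^2$. In this case $U\le|\delta_0|+5\le6(1+\delta_0^2)$, and the claim follows again.

Integrating Eq.~(\ref{sumrule}) over $w$ and over the directions transverse to each $\K_j$ gives $\int_{B_1}R\,d^3p\le CQG$. By the Cauchy--Schwarz inequality, $\int_{\mathcal A}d^3p/R\ge c/(QG)$. Lemma 2 with $\alpha=2$ now gives $r>1$ or $r^3\ge c/Q$.

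If $|\delta_0|\ge1$, the middle expression in Eq.~(\ref{numer}) is at least $4(1+\delta_0^2)$. Then $R\ge G$ on $B_1$, and Lemma 2 with $\alpha=0$ gives $r>1$ or $r^5\ge c/Q$. \hfill$\square$

\subsection{Final Results}
Theorems 2 and 3 establish Eq.~(\ref{main}). Within the model no atom is lost, and the whole cloud becomes colder than any given fraction of $\Trec$ when $Q$ is large enough. At a given density the PSD, which is proportional to $T^{-3/2}$, grows linearly with the detuning.

The proofs do not give a useful value of the prefactor or of the smallest admissible $Q$. \emph{The numbers that follow are estimates, not proved bounds.} At moderate $Q$ the best $u_0$ exceeds 1, so we take $w=1/U$ between $u_0$ and an upper value $u_1=40$.

Within the swept band $S(v)\simeq2\pi v$. Averaging over directions gives $R\simeq18p$ and $d\simeq0.94p$ outside the window. Stationarity requires $\int d(\p)\,d\nu=4$, so the mean of $p$ under $\nu$ is about 4.3. A uniform ball with this mean has density $\nu_0\simeq1.3\times10^{-3}$, which we adopt for the window. A profile peaked at the origin would give a larger $\nu_0$ and a lower temperature.

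The window $\max_jv_j\le u_0$ has volume $8u_0^3/3$. We replace it by a ball of radius $0.86u_0$, in which $R\simeq16p^2/(3Qu_0)$. Then $Z\simeq2.0\,\nu_0Qu_0^2$ and
\begin{equation}
\langle p^2\rangle\simeq0.25\,u_0^2+\frac{0.12}{\nu_0Qu_0^2}.
\label{estimate}
\end{equation}
Table~\ref{resfin} lists the minima. At $\Delta=12\Gamma$ the peak coupling intensity is about $120\,I_{\mathrm{sat}}$, with $I_{\mathrm{sat}}=6.26\;\mathrm{mW/cm^2}$, and it grows in proportion to $\Delta$.

\begin{table}[t]
\caption{\label{resfin}The measurement of Ref.~\cite{Colzi16} and estimates from Eq.~(\ref{estimate}). The estimated PSD assumes the measured density of $6\times10^{10}\;\mathrm{cm^{-3}}$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\Delta/\Gamma$ & $u_0$ & $T\;(\mu\mathrm K)$ & PSD\\
\hline
Measured & 12 & -- & 8.9(4) & $1.1\times10^{-4}$\\
Estimate & 12 & 2.4 & 2.2 & $9\times10^{-4}$\\
Estimate & 50 & 1.6 & 1.1 & $2.5\times10^{-3}$\\
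Estimate & 100 & 1.4 & 0.8 & $4\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Effects outside the model will end the improvement at finite $Q$. A spurious scattering rate $\varepsilon U/Q$ from the dark state is negligible only if $\varepsilon\ll\theta^2/(u_0u_1)$, which is about $10^{-5}$ for $\theta^2=10^{-3}$. The probe acting on $b$ gives $\varepsilon\sim\theta^4$. Imperfect polarization gives $\varepsilon$ of the order of the wrongly polarized power fraction. The $\mathrm{D_2}$ line gives $\varepsilon\simeq6(\Delta/\Delta_{\mathrm{fs}})^2$, with $\Delta_{\mathrm{fs}}=2\pi\times515$~GHz. This equals $3\times10^{-7}$ at $12\Gamma$ and $2\times10^{-5}$ at $100\Gamma$, so the last row of the table is at the edge of the model.

An atom needs roughly 20--110 events to find the window for the tabulated parameters. We have not bounded the cooling time, and with a weak probe we expect it to be much longer than the 16 ms ramp of Ref.~\cite{Colzi16}. Keeping the density would then require confinement. Confinement, photon reabsorption and one-photon Doppler heating of very fast atoms are not treated here.

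\section{\label{conc}Conclusions}
We have proved that, in the weak-probe rate equations, a periodically ramped gray molasses cools all the atoms of a free three-dimensional sodium cloud to a temperature of order $(\Gamma/\Delta)^{2/3}\Trec$. The temperatures of a few $\Trec$ reached so far are thus not a limit of the method in principle. The exponent is optimal among the sequences considered, which do not include fast or saturating pulses. Both ingredients are needed: without the ramp the temperature stays above a fixed fraction of $\Trec$, and without the dark resonance the exponent is at most $2/5$.

This is a theoretical result and sets no experimental record. The estimated four- to eightfold reduction of the sodium temperature at moderate detuning remains to be tested. The branching ratios used here are the same for the other alkali isotopes with nuclear spin $3/2$, so the theorems also apply to $^7$Li, $^{39}$K, $^{41}$K and $^{87}$Rb under the same approximations.

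\end{document}
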